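# A Group Theoretical Classification of the Liénard Equation $\ddot x+f(x)\dot x+g(x)=0$: Symmetries of Arbitrary Degree in the Velocity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all Liénard equations with smooth $f$ and $g$ that admit a symmetry which is polynomial in the velocity and independent of time translation. The degree and the time dependence are arbitrary, and point symmetries are the case of degree one. The equations are generated by polynomial initial data, and we express their coefficients through period integrals, including all confluent cases. All of them are integrable by quadratures, and every degree produces new equations. In degree one our result corrects the classification of Pandey, Bindu, Senthilvelan and Lakshmanan. A six-parameter family with two point symmetries is missing from it, and three point symmetries do occur with nonzero damping.

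## I. Introduction

The Liénard equation
$$\ddot x+f(x)\dot x+g(x)=0\tag{1}$$
describes the van der Pol, Duffing and Helmholtz oscillators, the modified Emden equation and many other damped systems. It is always invariant under time translation. In this paper we find all $f$ and $g$ for which there is a second, independent symmetry that is polynomial in the velocity $y=\dot x$.

The point symmetries $\xi\partial_t+\eta\partial_x$ of (1) were classified by Pandey, Bindu, Senthilvelan and Lakshmanan [1,2]. Besides the linearizable equations, they list four damped families with two symmetries, and the Ermakov–Pinney equation as the only equation with three. Their treatment rests on the assertion that $\xi_x\ne0$ forces $f''=0$. Point symmetries were later studied for equations with higher powers of $\dot x$ [3,4]. Bagderina's invariants [5] test the dimension of the point algebra of a given equation, and Giné and Sinelshchikov [6] turned them into differential conditions for a subclass of autonomous cubic equations.

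Less is known beyond point symmetries. For $f=0$, commuting polynomial vector fields were studied in [7], and higher symmetries occur in the theory of superintegrable systems [8]. Demina [9] classified the Liouvillian integrable equations (1) with polynomial coefficients, outside a resonant case. Demina and Nechitailo [10] classified the invariants of degree at most two in $y$ whose cofactor is proportional to $f$. We know of no symmetry classification beyond degree one for arbitrary $f$ and $g$.

We write a symmetry as $Q(t,x,y)\partial_x$. A point symmetry has $Q=\eta-\xi y$, and time translation corresponds to $Q=y$. Multiplying $y$ by a first integral gives no new direction in the space of solutions. We call every other symmetry *transversal*. Our results are the following.

**(i)** We list all equations with a transversal symmetry polynomial in $y$, and give $f$ and $g$ in closed parametric form (Theorems 1 and 2, and Sec. VII).

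**(ii)** The principal family of degree $n$ is
$$x=x_*-\sum_{i=1}^{n+2}a_iy_i,\qquad g=\Big(\sum_i\frac{a_i}{y_i}\Big)^{-1},\qquad f=-\lambda-g\sum_i\frac1{y_i},\tag{2}$$
where $\lambda$, $x_*$, $a_i$ are constants with $\sum a_i=0$, and $(y_1,\dots,y_{n+2})$ runs over a curve
$$\int_{\gamma_j}y\prod_i(y-y_i)^{-1-\lambda a_i}\,dy=C_j,\qquad j=1,\dots,n+2.\tag{3}$$
Here $\gamma_j$ is a loop from infinity around $y_j$. The family has $2n+4$ parameters, and almost all its members have no transversal symmetry of lower degree.

**(iii)** The algebra of polynomial symmetries can have any finite dimension $d\ge2$. Lie's gap between 3 and 8 therefore disappears.

**(iv)** The list of [1,2] is incomplete. It omits (2) with $n=1$. It also omits the three-dimensional algebra of
$$f=\frac3{\sqrt\Pi}\Big(\frac{2\Pi'S}{\Delta}-1\Big),\qquad g=\frac{4S}{\Delta}\Big(\frac{2\Pi'S}{\Delta}-1\Big),\qquad S=\Pi'-2\beta\sqrt\Pi,\tag{4}$$
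where $\beta$ is a constant, $\Pi(x)$ is a polynomial of degree at most two, and $\Delta=\Pi'^2-2\Pi\Pi''\neq0$.

Two ideas that we use are old. Integrals and multipliers of product form for first order equations go back to Painlevé [11] and Korkine [12]. Moving one critical value of a Schwarz–Christoffel integral while fixing its periods is familiar from Loewner's equation and the Benney reductions [13].

All statements are local, and functions and constants may be complex. Section II derives the determining equations, Sec. III solves them, and Sec. IV integrates the resulting equations. Section V counts their symmetries, Sec. VI treats point symmetries, and Sec. VII covers $g=0$. Section VIII contains our conclusions, and two technical proofs are given in the appendices.

## II. Determining equations for polynomial symmetries

We work on a rectangle in the $(t,x)$ plane. Until Sec. VII we assume that $g$ has no zeros there. Put
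$$D=y\partial_x-(fy+g)\partial_y,\qquad D_t=\partial_t+D.$$
The symmetry condition is
$$L[Q]\equiv D_t^2Q+fD_tQ+(f'y+g')Q=0.\tag{5}$$
The Wronskian of $y$ and $Q$ is
$$W[Q]=yD_tQ+(fy+g)Q=y^2D_t(Q/y).\tag{6}$$
Since $L[y]=0$, we have $(D_t+f)W[Q]=yL[Q]$. Hence $Q$ is a symmetry exactly when
$$(D_t+f)W[Q]=0,\tag{7}$$
and it is transversal exactly when $W[Q]\ne0$. If $W[Q]=0$, then $Q$ vanishes at $y=0$, so $Q=yI$ with $I$ a polynomial first integral.

We shall need one identity. Let $\tau(x,y)$ and $w(x,y)$ satisfy $D\tau=1$ and $(D+f+\mu)w=0$. From $[\partial_y,D]=\partial_x-f\partial_y$ we get $(D+\mu)(-w\tau_y)=w\tau_x$, and therefore
$$W[-e^{\mu t}w\tau_y]=e^{\mu t}w.\tag{8}$$

### A. Time dependence

Let $P=\sum_{k=0}^NP_k(t,x)y^k$ solve $D_tP=0$ or $(D_t+f)P=0$. For $0\le k\le N+1$, the sum $\partial_tP_k+\partial_xP_{k-1}$ is then a linear combination of undifferentiated coefficients, with $P_{-1}=P_{N+1}=0$.

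Take a derivative $\partial_t^a\partial_x^bP_k$ with $a+b=N+1$. Modulo derivatives of lower order, these relations reduce it to a derivative of $P_{-1}$ if $a>k$, and to one of $P_{N+1}$ otherwise. So the $N$-jet of $P$ obeys a linear ordinary differential system along every segment, and the solutions $P$ form a finite-dimensional space.

Applying this to the image and the kernel of $W$, we see that the symmetries of degree at most $n$ form a finite-dimensional space. The operator $\partial_t$ acts on it and commutes with $W$.

Suppose this space contains a transversal symmetry, with $n\ge1$. Choose an eigenvector $e^{\lambda t}w(x,y)$ of $\partial_t$ in the image of $W$, and a preimage $Q$ in the generalized $\lambda$-eigenspace. Then $(\partial_t-\lambda)Q=yI$, where
$$I=e^{\lambda t}\sum_{j=0}^{l}t^jJ_j(x,y)$$
is a first integral of degree at most $n-1$. If $I$ does not depend on $t$, then
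$$Q=e^{\lambda t}q(x,y)+t\,p(x,y)\,y,\qquad Dp=0,\qquad\lambda p=0.\tag{9}$$
This is always the case for $n=1$, because $I$ is then constant.

If $I$ depends on $t$, take $J_l\ne0$ and use $(D+\lambda)J_l=0$ and $(D+\lambda)J_{l-1}=-lJ_l$.

- If $\lambda\neq0$, apply (8) with $\tau=-\lambda^{-1}\log J_l$, with $wJ_l$ in place of $w$, and with $\mu=2\lambda$.
- If $\lambda=0$, apply (8) with $\tau=-J_{l-1}/(lJ_l)$, with $wJ_l^2$ in place of $w$, and with $\mu=0$.

We obtain a transversal polynomial symmetry of the form (9) with $p=0$, of degree at most $2n$ or $3n-2$ respectively. It therefore suffices to classify the symmetries (9).

### B. Reduction to ordinary differential equations

For (9) we have $W[Q]=e^{\lambda t}w$, and Eqs. (6) and (7) become
$$y(D+\lambda)q+(fy+g)q+py^2=w,\qquad (D+f+\lambda)w=0.\tag{10}$$
Expand $w=\sum_{k\le n+2}w_k(x)y^k$, $q=\sum_{k\le n}q_k(x)y^k$ and $p=\sum_{k\le n-1}p_k(x)y^k$. Then (10) is equivalent to
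$$gq_0=w_0,\qquad (f+\lambda)q_0=w_1,\tag{11a}$$
$$w_k'=(kf-\lambda)w_{k+1}+(k+2)g\,w_{k+2},\tag{11b}$$
$$q_k'=(kf-\lambda)q_{k+1}+(k+1)g\,q_{k+2}+w_{k+2}-p_k.\tag{11c}$$
The equation $Dp=0$ gives $p_1=0$ and $p_k'=(k+1)fp_{k+1}+(k+2)gp_{k+2}$.

If $w_0$ vanished on a subinterval, then (11a) and (11b) would give $w_1=w_2=\dots=0$ there. By linearity of (11b), $w$ would vanish identically. Hence $w_0q_0\ne0$ on an open dense set.

On that set we eliminate $f$ and $g$ by (11a) and obtain an autonomous system with rational right-hand sides. Thus $f$ and $g$ are analytic there, and they are determined by $\lambda$ and by the values of $w,q,p$ at one point $x_0$. A hat will denote restriction to $x=x_0$. It remains to find which initial values occur.

## III. Classification of the equations

### A. Two local first integrals

Let $f$ and $g$ be holomorphic near $x_0$. Let $Y(x,c)$ solve the orbit equation
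$$Y_x=-f-g/Y,\qquad Y(x_0,c)=c.\tag{12}$$
Fix a small $\varepsilon>0$. For $x$ close enough to $x_0$, the function $Y-c$ is holomorphic and uniformly small on $|c|>\varepsilon/2$, including infinity. The inverse function $c(x,y)$ is therefore a first integral on a neighbourhood of $|y|\ge\varepsilon$, with $c=y+O(1)$ at infinity.

Near $(x_0,0)$, any nonvanishing solution of $DM=fM$ gives a first integral $H$ through
$$dH=M\,[\,y\,dy+(fy+g)\,dx\,],\qquad H(x_0,0)=0.\tag{13}$$
Since $dH\neq0$, every holomorphic first integral near this point is a function of $H$.

The restriction $\hat H$ has a simple critical point at $y=0$, so it is preserved by a local involution $\sigma(y)=-y+\cdots$. The rational functions invariant under $\sigma$ form a field $\mathcal K$. By Lüroth's theorem, $\mathcal K=\mathbb C$ or $\mathcal K=\mathbb C(h)$. If $\mathcal K$ contains a nonconstant polynomial, then $h$ can be chosen polynomial, and the polynomials in $\mathcal K$ are the polynomials in $h$ [14].

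### B. Case 1: $p$ constant

Here (11) is a closed system without constraints. Any polynomials $\hat w,\hat q$ with $\hat w(0)\hat q(0)\ne0$ determine a unique solution. We may take $p=0$ with any $\lambda$, or $p\ne0$ with $\lambda=0$.

### C. Case 2: $p$ nonconstant

Now $\lambda=0$, and we can take $M=1/w$. The polynomial $\hat p$ is nonconstant and lies in $\mathcal K=\mathbb C(h)$. Invariance gives $h'(0)=0$, so $dh/d\hat H=\hat wh'/y$ is also a polynomial in $\mathcal K$. Hence there are polynomials $A$ and $B$ with
$$\hat p=A(h),\qquad \hat w\,h'=y\,B(h).\tag{14}$$

Conversely, suppose that (14) holds for a polynomial $h$ and that $\hat w(0)\hat q(0)\neq0$. With $G=\int_{x_0}^xg\,dx$ as independent variable, Eqs. (11b) close on themselves, because $f/g=w_1/w_0$. They are the equations (11b) of an auxiliary Liénard equation with restoring force $1$ and damping $w_1/w_0$. We solve them and apply Sec. III A to that equation.

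By (14), $h=\chi(\hat H)$, where $\chi'=B(\chi)$ and $\chi(0)=h(0)$. The first integrals $A(\chi(H))$ on $|y|\le\varepsilon$ and $\hat p(c)$ on $|y|\ge\varepsilon$ agree near the circle. Together they form an entire function of $y$ that grows like $\hat p$. This is a polynomial first integral $p(G,y)$ with initial value $\hat p$. Finally, (11c) and $G'=w_0/q_0$ form an analytic system for $q$ and $G$.

We call $(\lambda,\hat w,\hat q,\hat p)$ a *seed* if $\hat w,\hat q,\hat p$ are polynomials, $\hat w(0)\hat q(0)\ne0$, $\lambda\hat p=0$, and $\hat p$ is constant or satisfies (14). Its *degree* is $\max(\deg\hat q,\ \deg\hat w-2,\ \deg\hat p+1)$, where $\deg0=-\infty$. We have proved the following.

**Theorem 1.** *A seed of degree $n$ at $x_0$ generates exactly one germ of Eq. (1). This germ is analytic and has a transversal symmetry (9) of degree $n$.*

*Conversely, let $f$ and $g\neq0$ be smooth, and let (1) have a transversal polynomial symmetry of degree at most $n$, with $n\geq1$. Then near every point of an open dense set, (1) is generated by a seed of degree at most $3n-2$. The bound can be replaced by $n$ if (1) has no time-dependent polynomial first integral.*

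## IV. Integrability and closed form of the equations

### A. Integration by quadratures

We first construct a holomorphic function $\tau$ near $(x_0,0)$ with
$$D\tau=1,\qquad q+w\tau_y+p\tau y=0,\qquad\tau(x_0,0)=0.\tag{15}$$
Take any holomorphic $\theta$ with $D\theta=1$ and $\theta(x_0,0)=0$. Let $H^*$ be the integral (13) for $M=e^{-\lambda\theta}/w$.

By (8), the function $-e^{\lambda t}w\theta_y+(t-\theta)py$ has the same Wronskian as $Q$. It therefore differs from $Q$ by $y$ times a first integral, which means that
$$q+w\theta_y+p\theta y=y\,e^{-\lambda\theta}j(H^*)$$
for some holomorphic $j$. Regard $p$ as a function of $H^*$, and solve $\psi'+p\psi=-j$ with $\psi(0)=0$. Then $\tau=\theta+\psi(H^*)$ satisfies (15).

Equations (15) form a compatible linear first order system, so $\tau$ is found by quadratures. From now on we put $M=e^{-\lambda\tau}/w$. The general solution of (1) is
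$$H(x,\dot x)=C_1,\qquad t-\tau(x,\dot x)=C_2.$$
The initial values of $M$ and $\tau$ are explicit in terms of the seed:
$$\hat M=\frac1{\hat w}\exp\Big(\lambda\int_0^y\frac{\hat q}{\hat w}\Big),\qquad \hat\tau=-e^{-K}\int_0^ye^{K}\frac{\hat q}{\hat w},\qquad K=\int_0^y\frac{u\,\hat p(u)}{\hat w(u)}\,du.\tag{16}$$

On the circle $|c|=\varepsilon$ we have
$$\tau(x,Y)-\hat\tau(c)=\int_{x_0}^x\frac{dx}{Y}.\tag{17}$$
The right side is holomorphic outside the circle and equals $(x-x_0)/c+O(c^{-2})$. Multiply (17) by $dY=(1+O(c^{-2}))\,dc$ and integrate around the circle. The term $\tau(x,Y)\,dY$ contributes nothing, by Cauchy's theorem. An integration by parts gives
$$x=x_0+\frac1{2\pi i}\oint Y\,\hat\tau'(c)\,dc.\tag{18}$$

### B. Method of periods

By (16), $\hat M'/\hat M$ is rational. Let $\hat y_i$ be its finite poles and $\mu_i$ its residues, so that
$$\hat M=e^{\hat R(y)}\prod_i(y-\hat y_i)^{\mu_i}.$$
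The rational function $\hat R$ has a pole of order $d_i\ge0$ at $\hat y_i$. At infinity $\hat R=ry^{d_\infty}+O(y^{d_\infty-1})$, with $d_\infty\ge0$, and $r\neq0$ if $d_\infty>0$.

Let $\mathcal M$ be the finite-dimensional family of nearby functions $e^{R}\prod(y-y_i)^{\mu_i}$ with the same $\mu_i,d_i,d_\infty,r$. Its coordinates are the $y_i$ and the remaining partial fraction coefficients of $R$. For $M\in\mathcal M$ and $s\in\mathbb C$ put
$$H(y)=s+\int_0^yuM(u)\,du.$$
The *periods* of $(M,s)$ are the following numbers, computed along chosen paths from $0$ that move continuously with the $y_i$.

1. The constants $b_i$ in the monodromy $H\mapsto e^{2\pi i\mu_i}H+b_i$ along simple loops around the $y_i$ that generate the fundamental group.
2. The limits of $H$ in the $d_i$ directions at $y_i$, and in the $d_\infty$ directions at infinity, in which $R\to-\infty$.
3. The value $H(y_i)$, if $d_i=0$ and $\mu_i$ is a positive integer.
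4. The constant term of $H$ at infinity, if $d_\infty=0$ and $\sum\mu_i$ is an integer $\le-2$.

For our equation take $s=H(x,0)$. This is a local coordinate, since $ds/dx=M(x,0)g$. Near $|y|=\varepsilon$ we have $H(x,y)=\hat H(c(x,y))$, and hence
$$M(x,y)=\hat M(c)\,c\,c_y/y.$$
These identities continue $H$ and $M$ to the exterior of the disc. There the factor $cc_y/y$ is holomorphic and nonzero, and it tends to $1$ at infinity.

It follows that $M_y/M$ is rational, with poles $y_i=Y(x,\hat y_i)$ of unchanged orders and residues. Since $c=y+O(1)$, the numbers $d_\infty$ and $r$ are also unchanged, so $M(x,\cdot)\in\mathcal M$. The identity $H=\hat H(c)$ shows that all periods are independent of $x$. In the fourth item this uses $\log c=\log y+O(1/y)$.

Appendix A proves that $s$ and the periods determine $M$ locally. Combining this with (18), and with $DM=fM$ at $y=0$, we obtain the equation itself.

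**Theorem 2.** *Let a seed be given. For small $s$ there is a unique $M_s\in\mathcal M$ near $\hat M$ such that $(M_s,s)$ has the periods of $(\hat M,0)$. For $|c|=\varepsilon$, let $Y_s(c)$ be the root near $c$ of*
$$s+\int_0^{Y}uM_s(u)\,du=\int_0^cu\hat M(u)\,du.$$
*The equation generated by the seed is*
$$x=x_0+\frac1{2\pi i}\oint Y_s(c)\,\hat\tau'(c)\,dc,\qquad g=\frac1{M_s(0)\,dx/ds},\qquad f=-g\,\frac{M_s'(0)}{M_s(0)},$$
*and it is integrable by quadratures.*

### C. The principal family

Consider the seeds with $\hat p=0$ and
$$\hat w=\prod_{i=1}^k(y-\hat y_i)^{m_i},\qquad\hat q=-\hat w\sum_{i=1}^k\frac{a_i}{y-\hat y_i},\tag{19}$$
where the $\hat y_i$ are distinct and nonzero and $\sum a_i/\hat y_i\ne0$. From (10) we get
$$w(x,Y)=\hat w(c)\exp\Big(-\int_{x_0}^x\frac{f+\lambda}{Y}\,dx\Big).$$
This and (17) show that $w$ and $q$ keep the form (19), with the same $m_i$ and $a_i$ and with $y_i=Y(x,\hat y_i)$. In particular $\tau_y=\sum a_i/(y-y_i)$.

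A general seed of degree $n\geq1$ with $\hat p=0$ has $k=n+2$, all $m_i=1$ and $\sum a_i=0$. Then (11a) gives $f$ and $g$ as in (2). By (12), $\sum a_iy_i'=-g\sum a_i/y_i=-1$, which gives $x$.

Assume that no $-\lambda a_i$ is a positive integer. Then the periods are the $b_j$ and $H(\infty)$. The last of these only fixes $s$. Up to a constant factor, the integrals (3) equal $b_j+(e^{2\pi i\mu_j}-1)H(\infty)$. So (3) defines exactly the required curve, and the symmetry is
$$Q=-e^{\lambda t}\sum_ja_j\prod_{i\ne j}(\dot x-y_i).$$
For $\lambda=0$, Eqs. (3) reduce to $y_j/\prod_{i\ne j}(y_j-y_i)=\text{const}$, and $f$ and $g$ are algebraic.

An elementary example with $\lambda=0$ and a cubic $w$ is
$$\ddot x+3\dot x+g=0,\qquad g=2x+\beta+\gamma x^{-1/2}.$$
Its orbit equation is known to be solvable [15]. The symmetry responsible is quadratic:
$$Q=y^2+4xy+2xg,\qquad W[Q]=y^3+(6x+\beta)y^2+6xgy+2xg^2.$$
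Equation (7) follows directly from $2xg'+g=6x+\beta$.

## V. Number of symmetries

We now find all polynomial symmetries of the equation generated by (19), under the following assumptions:

**(N)** $k\ge3$; all $\lambda a_i\neq0$; the number $1$ is not a rational linear combination of the $\lambda a_i$; and either $\sum a_i\neq0$ or all $m_i=1$.

Appendix B shows that under (N) no nonzero rational 1-form is invariant under $\sigma$.

Let $I=e^{\nu t}\sum_{j\le l}t^jJ_j$ be a first integral with $J_l\ne0$, whose coefficients are rational in $y$ and holomorphic near $(x_0,0)$. Then $J_le^{\nu\tau}$ is a function of $H$. Its logarithmic differential on $x=x_0$ is rational and invariant, so it vanishes. Hence $J_l=Ce^{-\nu\tau}$, and rationality forces all $\nu a_i$ to be integers.

If $l\ge1$, then $\tau+J_{l-1}/(lJ_l)$ is a first integral. Its differential on $x=x_0$ is rational and invariant and has the nonzero residues $a_i$, which is impossible. Therefore $I=Ce^{\nu(t-\tau)}$.

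Now let $\tilde Q$ be a polynomial symmetry in the generalized eigenspace of $\partial_t$ with eigenvalue $\mu$. Its coefficients are holomorphic in $x$, because (5) is a triangular linear system for them. We can write
$$\tilde Q=I_1Q+I_2y,\qquad I_1=W[\tilde Q]/W[Q].$$
Here $I_1$ and $I_2$ are first integrals of the kind just considered, with $\nu=\mu-\lambda$ and $\nu=\mu$ respectively. They cannot both be nonzero, since the $\lambda a_i$ are not integers. Finally, $e^{-\nu\tau}$ equals $\prod(y-y_i)^{-\nu a_i}$ up to a factor independent of $y$. Requiring $\tilde Q$ to be polynomial gives the following.

**Theorem 3.** *Under (N), the polynomial symmetries have a basis consisting of the functions $e^{\nu(t-\tau)}Q$ for which all $m_i-\nu a_i$ are positive integers, and the functions $e^{\nu(t-\tau)}y$ for which all $-\nu a_i$ are nonnegative integers.*

In the principal family, $m_i=1$ and $\sum a_i=0$, so both conditions force $\nu=0$. Thus, outside countably many hypersurfaces in the parameter space, the algebra is spanned by $y$ and by $Q$, which has degree $n$. The equation then determines $Q$ up to scale. Hence it determines the $2n+4$ free parameters among $\lambda,\hat y_i,a_i$, up to ordering. This proves (ii).

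Next take $\lambda$ irrational, $(a_i)=(1,1,-1)$ and $(m_i)=(1,1,d-1)$ with $d\ge2$. The first condition allows $\nu=0,-1,\dots,2-d$, and the second allows only $\nu=0$. The algebra has dimension $d$, which proves (iii).

## VI. Lie point symmetries

A point symmetry is transversal unless it is a constant multiple of $\partial_t$. By Theorem 1, a second point symmetry therefore exists near a generic point exactly for the seeds of degree at most one. For these, (11c) gives $\xi_x=-e^{\lambda t}w_3$. The analysis in [1] covers only $w_3=0$.

### A. Two-parameter symmetry groups

By Theorem 3, almost every member of (2) with $n=1$ has exactly two point symmetries, one of them with $\xi_x\ne0$. Every two-dimensional algebra listed in [1] has $\xi_x=0$, so these equations are new.

They can be written with a single quadrature. Put $\kappa=y_2-y_1$ and $\zeta=(y_3-y_1)/\kappa$. Equation (12) gives
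$$\kappa'=\frac{g\kappa}{y_1y_2},\qquad\zeta'=\frac{g\kappa\zeta(1-\zeta)}{y_1y_2y_3},\qquad\text{so}\qquad y_3=\zeta(1-\zeta)\frac{d\kappa}{d\zeta}.$$
Insert this in (12) for $y_3$, and use $f=-g\sum(1+\lambda a_i)/y_i$. We find that $\psi=1/\kappa$ satisfies
$$\zeta(1-\zeta)\psi_{\zeta\zeta}+\lambda(a_2+a_3\zeta)\psi_\zeta-\lambda a_3\psi=0.$$
One solution is $a_2+a_3\zeta$, and $x-x_*=-(a_2+a_3\zeta)\kappa$. Reduction of order gives
$$\frac1{x-x_*}=C_1+C_2\int\frac{\zeta^{-\lambda a_2}(1-\zeta)^{-\lambda a_1}}{(a_2+a_3\zeta)^2}\,d\zeta.$$
This determines $\kappa$ and the $y_i$, and then $f$ and $g$ follow from (2).

### B. Three-parameter symmetry groups

We use the classical results of Lie and Tresse [16,17]. The point algebra of an analytic second order equation has dimension $0,1,2,3$ or $8$. For (1), dimension $8$ means $f''=0$ and $3g''=2ff'$. An equation that is cubic in the first derivative and has a three-dimensional algebra is equivalent over $\mathbb C$, near a generic point, to $u_{TT}=u^{-3}$.

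The symmetries of the last equation are $\phi\,\partial_T+\frac12\phi_Tu\,\partial_u$, with $\phi(T)$ of degree at most two. One of them corresponds to $\partial_t$. The substitution $T\to\int dT/\phi$, $u\to u/\sqrt\phi$ turns it into $\partial_T$, and turns the equation into one of the form
$$u_{TT}=\Phi(u)=\alpha u-\gamma u^{-3},\qquad\gamma\neq0.$$
The transformations taking $\partial_T$ to $\partial_t$ are $t=T-\theta(u)$, $x=x(u)$. Substitute them into $T_{uu}=-\Phi T_u^3$, and compare with (1) written as $t_{xx}=ft_x^2+gt_x^3$. This gives
$$\theta_{uu}+\Phi\theta_u^3=0,\qquad x_{uu}+3\Phi\theta_u^2x_u=0,\qquad f=-3\Phi\theta_u,\qquad g=-\Phi x_u.$$

If $\theta_u=0$, we recover the Ermakov–Pinney equation. Otherwise $\theta_u=1/v$ with $v^2=\alpha u^2+\beta+\gamma u^{-2}$. After rescaling $u$ we have $x_u=v^{-3}$. The function $X=u/v$ then satisfies
$$X_x=\beta+2\gamma u^{-2},\qquad X_{xx}=-4\gamma X^{-3}.$$
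Hence $\Pi=X^2$ is a polynomial of degree at most two with $\Delta=16\gamma$, and $S=4\gamma/(uv)$. Since $u\Phi=v^2-X_x$, we obtain
$$f=-\frac3X+\frac{3X_xS}{4\gamma},\qquad g=\frac f{3v^2}=\frac{XS}{12\gamma}\,f,$$
which is (4).

Conversely, given $\Pi$ and $\beta$, put $\gamma=\Delta/16$, $X=\sqrt\Pi$, $u^2=2\gamma/(X_x-\beta)$ and $v=u/X$. Then $u_x=v^3$, and $v^2$ has the above form with $\alpha=(\beta^2-\Pi''/2)/(4\gamma)$. So every equation (4) occurs.

**Theorem 4.** *Near a generic point, and for $g\ne0$, the point symmetry algebra of (1) has dimension*

- *$8$ if $f''=0$ and $3g''=2ff'$;*
- *$3$ if (1) is of the form (4), or if $f=0$ and $g=\alpha(x-x_*)+\gamma(x-x_*)^{-3}$ with $\gamma\neq0$;*
- *$2$ for all other equations generated by seeds of degree at most one;*
- *$1$ otherwise.*

For example, $\Pi=4x$ and $\beta=0$ give
$$\ddot x+\frac{3}{2\sqrt x}\,\dot x+1=0,$$
with the generators
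$$\partial_t,\qquad t\partial_t+2x\partial_x,\qquad(t^2-x)\partial_t+4x(t+\sqrt x)\partial_x.$$
These can be checked directly in (5). The third has $\xi_x\neq0$ although $f''\ne0$, so the assertion used in [1,2] is false.

## VII. Symmetries of Eq. (1) with $g(x)=0$

The case $f=0$, $g\neq0$ is included above, and $g=0$ with constant $f$ is linear. So let $g=0$ and $ff'\ne0$. Put $z=y+F$ with $F'=f$. At fixed $z$ we have $D=y\partial_x$.

We first solve $(D_t+f)P=0$ in polynomials. Write an eigenvector of $\partial_t$ as $e^{\nu t}y^mP^*$, with $P^*$ not divisible by $y$. The lowest order in $y$ gives $\nu+(1-m)f=0$. Hence $\nu=0$, $m=1$ and $P^*=B(z)$ with $B$ a polynomial.

There are no generalized eigenvectors. Indeed, $(D+f)P=yB(z)$ forces $P=yP_1$ with $DP_1=B(z)$, and setting $y=0$ gives $B=0$.

A transversal symmetry therefore has $W[Q]=yB(z)$ with $B\ne0$. Then $W[Q_t]=y(D_t+f)Q_t=0$, so $Q_t=yA(z)$ with $A$ a polynomial. Writing $Q=q_0(x)+yq^*(x,z)+tyA(z)$, we find
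$$fq_0+yq_0'+y^2\partial_xq^*=B(z)-yA(z).$$
This has a polynomial solution $q^*$ exactly when $fq_0=B(F)$ and $q_0'=B'(F)-A(F)$. Eliminating $q_0$ gives $B(F)f'=A(F)f^2$. Thus a transversal polynomial symmetry exists exactly for
$$f=\exp\int\frac{A(F)}{B(F)}\,dF,\qquad x=\int\frac{dF}{f},$$
where $A$ and $B\ne0$ are polynomials.

## VIII. Conclusions

We have classified the Liénard equations with a transversal symmetry of any degree in the velocity, and we have expressed their coefficients through period integrals. The equations with point symmetries form the first level of an infinite hierarchy of integrable equations, and each level contains new ones. At the first level we have supplied the families missing from the earlier classification. Our results hold near generic points. We have not treated symmetries that are rational in the velocity, nor determined which seeds give polynomial $f$ and $g$.

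## Appendix A: Determination of $M$ from its periods

The periods are holomorphic functions of $(M,s)$. It suffices to show that the map $(M,s)\mapsto(\text{periods},s)$ has injective differential at $(\hat M,0)$. Let $\delta$ be a tangent vector in its kernel, and put
$$\delta H=\int_0^yu\,\delta M\,du,\qquad v=\frac{\delta H}{y\hat M}.$$
Since $\delta b_i=0$, the functions $\delta H$ and $\hat M$ have the same multiplicative monodromy. So $v$ is single valued and holomorphic away from the $\hat y_i$, and $v(0)=0$. We show that $v$ is bounded near each singular point.

*A finite point with $d_i=0$.* Here $\mu_i\neq0$, and $\delta M/\hat M$ has at most a simple pole. With $\zeta=y-\hat y_i$,
$$\delta H=C+C'\log\zeta+\zeta^{\mu_i}\phi(\zeta),$$
where $\phi$ is holomorphic. Single-valuedness of $v$ gives $C'=0$, and also $C=0$ unless $\mu_i$ is an integer. If $\mu_i$ is a negative integer, $C$ can be absorbed into $\phi$. If it is a positive integer, then $C=\delta[H(y_i)]=0$. Hence $v$ is bounded.

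*Infinity with $d_\infty=0$.* Since $r$ is fixed, $\delta M/\hat M=O(1/y)$. With $\mu=\sum\mu_i$,
$$\delta H=C+C'\log y+y^{\mu+1}\phi(1/y).$$
Again $C'=0$, and $C=0$ unless $\mu$ is an integer. For an integer $\mu\ge-1$ we absorb $C$ into $\phi$. For an integer $\mu\le-2$, $C$ is the variation of the fourth period and so vanishes. Hence $v$ is bounded.

*A pole of $\hat R$, finite or infinite.* Use $\rho=-\hat R$ as the variable. A punctured neighbourhood is covered by regions in which $|\rho|$ is large and $|\arg\rho|\le\pi$, one for each direction of decay. In each region $\delta H\to0$ as $\rho\to+\infty$, because the corresponding period is fixed.

The function $\delta M/\hat M$ is $O(\hat R')$; at infinity this uses that $r$ is fixed. Therefore
$$\frac{d(\delta H)}{d\rho}=O(y\hat M),\qquad |y\hat M|\asymp|e^{-\rho}|\,|\rho|^{\kappa}$$
for some real $\kappa$. Integrate along the ray from $\rho$ in the direction $e^{\pm i\pi/4}$, with the sign of $\arg\rho$. This ray stays at distance at least $|\rho|/\sqrt2$ from the origin, and $e^{-\rho}$ decays exponentially along it. Hence $\delta H=O(y\hat M)$, and $v$ is bounded.

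By Liouville's theorem $v=0$, so $\delta M=0$. The coefficient of the pole of order $d_i+1$ in $\delta M/\hat M$ is a nonzero multiple of $\delta y_i$. Thus all $\delta y_i=0$, then $\delta R=0$, and so $\delta=0$.

## Appendix B: Non-existence of invariant rational forms

Assume (N), and suppose that $\omega\ne0$ is a rational 1-form invariant under $\sigma$. Then
$$U=\frac{\omega}{d\hat H}=U_0(y)\prod_i(y-\hat y_i)^{\lambda a_i},\qquad U_0\ \text{rational},$$
is invariant. It is nonconstant, because the $\lambda a_i$ are not integers. So $\vartheta=dU/U$ is a nonzero invariant rational form with simple poles. At every point, including infinity, its residue differs from that of $\lambda\,d\hat\tau$ by an integer.

*Case $\mathcal K=\mathbb C(h)$ with $h$ nonconstant.* Since $\vartheta/dh\in\mathcal K$, we have $\vartheta=h^*\vartheta_1$ for a rational form $\vartheta_1$, which also has only simple poles. By (N) there is a $\mathbb Q$-linear map $\pi:\mathbb C\to\mathbb C$ with $\pi(1)=0$ and $\pi(\lambda a_i)=\lambda a_i$. Applying $\pi$ to the residues of $\vartheta_1$ defines a form $\vartheta_2$ with simple poles.

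Pulling back multiplies residues by integers, so $h^*\vartheta_2$ has the same residues as $\lambda\,d\hat\tau$. The two forms are therefore equal, and $d\hat\tau$ is invariant. Since $\sigma'(0)=-1$, this gives $\hat\tau'(0)=0$, contradicting $\hat q(0)\neq0$.

*Case $\mathcal K=\mathbb C$.* Now $\omega=C\vartheta$, so $d\hat H=-d(C/U)$. Writing $-C/U=u\hat M$ with $u$ rational, we obtain
$$u'+u\sum_i\frac{\mu_i}{y-\hat y_i}=y,\qquad\mu_i=-m_i-\lambda a_i\notin\mathbb Z.$$
Comparing orders shows that $u$ has no finite poles and vanishes at every $\hat y_i$. So $u$ is a polynomial of degree at least $k\ge3$.

The leading terms at infinity must cancel, which gives $\deg u=\sum m_i+\lambda\sum a_i$. By (N), this forces $\sum a_i=0$, and then all $m_i=1$. Hence $u=C'\hat w$. Since $(\hat w\hat M)'=\lambda\hat q\hat M$, we get $y=C'\lambda\hat q$, again contradicting $\hat q(0)\ne0$.
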